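\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CK}{\mathcal{L}}
\newcommand{\CKL}{\Delta_{\gamma,\mathrm{conf}}}
\newcommand{\lc}{\lambda_{1,\mathrm{conf}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[2]{\par\medskip\noindent\underline{\textbf{Step #1:} #2}\par\nopagebreak\smallskip\noindent}

\title[Einstein-type systems on complete manifolds]{A short existence proof for Einstein-type systems on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

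\begin{abstract}
We give a short proof of the existence theorems of Avalos, Lira and Marque for the coupled Einstein constraint equations on complete manifolds. Their barrier criterion follows from one fixed point argument, carried out on the whole manifold. In bounded geometry the supersolution is the constant $1$, and the subsolution solves one linear equation. Several hypotheses turn out to be unnecessary. One correction to the original statement is needed: the constant in its mean curvature condition has to depend on $\sup|\tau|$. We obtain the optimal order of this dependence, as well as a form of the condition whose constant depends only on the geometry.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the construction of initial data for general relativity on manifolds with no prescribed model at infinity. An initial data set consists of a metric $g$ and a symmetric tensor $K$ satisfying the Einstein constraint equations. The conformal method fixes a Riemannian manifold $(M^n,\gamma)$, a mean curvature $\tau$ and a transverse traceless tensor $U$, and sets
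\[
g=\phi^{\frac4{n-2}}\gamma,\qquad K=\phi^{-2}(\CK X+U)+\frac{\tau}{n}g,\qquad \CK X\doteq\pounds_X\gamma-\frac2n(\operatorname{div}_\gamma X)\gamma .
\]
Write $\CKL\doteq\operatorname{div}_\gamma\CK$, $N\doteq\frac{2n}{n-2}$, $a_n\doteq\frac{4(n-1)}{n-2}$ and $b_n\doteq\frac{n-1}{n}$. For a perfect fluid and an electromagnetic field, with energy densities $\epsilon_1,\epsilon_2,\epsilon_3$ and momentum densities $\omega_1,\omega_2$, the constraints become
\begin{equation}\label{system}
-a_n\Delta_\gamma\phi=F_X(\phi),\qquad \CKL X=f(\phi),
\end{equation}
where, with the dependence on the point of $M$ suppressed,
\begin{align*}
F_X(s)&\doteq-R_\gamma s-b_n\tau^2s^{N-1}+|\CK X+U|^2s^{-N-1}+2\epsilon_1s^{N-1}+2\epsilon_2s^{-3}+2\epsilon_3s^{\frac{n-6}{n-2}},\\
f(s)&\doteq b_ns^N d\tau+s^{2\frac{n+1}{n-2}}\omega_1-\omega_2 .
\end{align*}
Throughout, $(M,\gamma)$ is smooth, connected and without boundary, and $p>n\ge3$. A \emph{solution} is a pair $(\phi,X)\in W^{2,p}_{\loc}$ with $\phi>0$. Inequalities between measurable functions are meant almost everywhere.

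On closed manifolds, the coupled equations were solved for nearly constant $\tau$ in \cite{IM,ACI}. Holst, Nagy and Tsogtgerel \cite{HNT} and Maxwell \cite{Max09} reached arbitrary $\tau$, for Yamabe positive metrics and small data, by combining global barriers with Schauder's theorem. Coudray and Gicquaud \cite{CG} have recently treated that regime by a contraction. There are also results for asymptotically Euclidean, hyperbolic and cylindrical ends \cite{DIMM,GS,Leach}, which use weighted spaces adapted to the end. On general complete manifolds, the scalar equation was studied by Albanese and Rigoli \cite{AR}, and the system \eqref{system} by Avalos, Lira and Marque \cite{ALM}. We reprove Theorems 1--3 of \cite{ALM}, of which we know no other proof.

The first result is an existence criterion. It involves the number
\[
\lc\doteq\inf\big\{\|\CK V\|_{L^2(M)}^2\;:\;V\in C_c^\infty(M,TM),\ \|V\|_{L^2(M)}=1\big\}.
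\]

\begin{thmx}\label{thm1}
Assume that $\lc>0$ and
\begin{equation}\label{hyp}
\epsilon_1,\epsilon_2,\epsilon_3,|U|^2,\tau^2\in L^p_{\loc}(M),\qquad \omega_1,\omega_2,d\tau\in L^2(M)\cap L^p_{\loc}(M).
\end{equation}
If \eqref{system} has global barriers $0<\phi_-\le\phi_+\le m<\infty$ (Definition \ref{barriers}), then it has a solution with $\phi_-\le\phi\le\phi_+$.
\end{thmx}

This is \cite[Theorem 1]{ALM} without the assumptions that $\gamma$ is complete and has no conformal Killing fields. For the main theorem, put $\|\cdot\|_{2,p}\doteq\max(\|\cdot\|_{L^2(M)},\|\cdot\|_{L^p(M)})$ and
\[
D\doteq\|d\tau\|_{2,p}+\|\omega_1\|_{2,p}+\|\omega_2\|_{2,p},\qquad
a\doteq R_\gamma+b_n\tau^2,\qquad
\epsilon_*\doteq\begin{cases}\epsilon_2+\epsilon_3&\text{if }n\le6,\\ \epsilon_2&\text{if }n>6.\end{cases}
\]
In bounded geometry (see Appendix \ref{app}) $R_\gamma$ is bounded, so $a$ is bounded exactly when $\tau$ is.

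\begin{thmx}\label{thm2}
Let $(M,\gamma)$ have bounded geometry and $\lc>0$. There is a constant $C_0=C_0(n,p,M,\gamma)>0$ with the following property. Suppose that \eqref{hyp} holds, that $\epsilon_1,\epsilon_2,\epsilon_3\ge0$, that $a\in L^\infty(M)$, and that either
\begin{equation}\label{linear}
|R_\gamma|+D+|U|+\epsilon_1+\epsilon_2+\epsilon_3\le C\tau^2,\qquad\text{where } C\doteq\frac{C_0}{\max(1,\|\tau\|_{L^\infty})},
\end{equation}
or
\begin{equation}\label{quadratic}
|R_\gamma|+(D+|U|)^2+\epsilon_1+\epsilon_2+\epsilon_3\le C_0\tau^2 .
\end{equation}
If $\epsilon_*\not\equiv0$, then \eqref{system} has a solution. If $\epsilon_*\ge\varepsilon_0$ for a constant $\varepsilon_0>0$, it has a solution for which $g$ is complete.
\end{thmx}

In \cite[Theorem 2]{ALM} it is also assumed that $a\ge a_0>0$ and that $\epsilon_*>0$ everywhere. The sign of the energy densities is implicit there (see \cite[Example 2.2]{ALM} and the proof of \cite[Lemma 4.9]{ALM}).

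The inequality in \eqref{linear} is the one in \cite{ALM}, but there $C$ is said to depend only on $n$, $M$, $\gamma$ and $\lc$. \emph{We do not prove that version, because it is false.} Section \ref{sharp} gives a counterexample on hyperbolic space, which also shows that the order $1/\|\tau\|_{L^\infty}$ in \eqref{linear} cannot be improved. The discrepancy comes from missing squares: \cite[Proposition 4.5]{ALM} states for $|\CK X|^2$ a bound that its proof gives for $|\CK X|$, and $|U|^2$ is later replaced by $|U|$. Restoring the squares leads to \eqref{quadratic}, whose constant does depend only on the geometry and on $p$. Both conditions cover the application proposed in \cite{ALM}, in which bounded data are fixed and a large constant is added to $\tau$.

The last result allows vacuum data.

\begin{thmx}\label{thm3}
The existence statement in Theorem \ref{thm2} remains true if the hypothesis $\epsilon_*\not\equiv0$ is replaced by $\lambda_1^{-a_n\Delta_\gamma+R_\gamma}(M)<0$, that is, by
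\begin{equation}\label{negative}
\int_M\big(a_n|\nabla\psi|^2+R_\gamma\psi^2\big)\,dV_\gamma<0\quad\text{for some }\psi\in C_c^\infty(M).
\end{equation}
\end{thmx}

With the same correction of the constant, this contains \cite[Theorem 3]{ALM}.

The proof in \cite{ALM} solves the momentum equation by exhaustion, using the Fredholm theory of the Dirichlet problem for $\CKL$ and unique continuation. It then solves the nonlinear system on each domain of an exhaustion and passes to a second limit. The barriers require a further exhaustion, a global Sobolev bootstrap and, in vacuum, the theory of Yamabe-type equations from \cite{MRS}. Three observations shorten this.
\begin{enumerate}
\item The hypothesis $\lc>0$ is a coercivity condition, so the Riesz theorem solves the momentum equation directly on $M$. By dominated convergence, the solution depends continuously on a uniformly bounded $\phi$ under \emph{locally} uniform convergence.
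\item The potential $k$ that one adds to both sides of the scalar equation may grow as fast as we like. If it grows fast enough, $-a_n\Delta_\gamma+k$ satisfies the maximum principle for bounded functions, whatever the geometry of $M$. The fixed point map is then defined on $M$ itself, and interior estimates make it compact.
\item The mean curvature condition makes the constant $1$ a supersolution.
\end{enumerate}
An exhaustion is used only for a scalar linear equation.

The ingredients have precedents. Global barriers and the shifted fixed point map come from \cite{HNT} and are used in \cite{ALM}. Constant global supersolutions appear in \cite{IM,ACI} and, on non-compact manifolds, in \cite{Leach,DI}. Subsolutions are obtained from linear equations in \cite{Max05,Max09,ALM}. The maximum principle in (2) is Khas'minskii's test (see \cite{MV}). Solving the momentum equation variationally, using the Schauder--Tychonoff theorem on unbounded domains, and starting a subsolution from a small Dirichlet eigenfunction are all classical devices. Our contribution is the way these are combined, and the example of Section \ref{sharp}.

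Section \ref{criterion} proves Theorem \ref{thm1}, and Section \ref{building} proves Theorems \ref{thm2} and \ref{thm3}. Section \ref{sharp} contains the counterexample and is not needed for the proofs. Appendix \ref{app} states the local elliptic theory that we use.

\section{Einstein-type systems on a general manifold}\label{criterion}

\subsection{Two linear problems}

\begin{lem}\label{vector}
Assume $\lc>0$. There is a linear map $\mathcal P:L^2\cap L^p_{\loc}\to L^2\cap W^{2,p}_{\loc}$, from $1$-forms to vector fields, such that $\CKL\mathcal P\omega=\omega$ and, for open sets $\Omega\Subset\Omega'\Subset M$,
\begin{equation}\label{local}
\sup_\Omega|\CK\mathcal P\omega|\le c(\Omega,\Omega')\big(\|\omega\|_{L^p(\Omega')}+\|\omega\|_{L^2(M)}\big).
\end{equation}
If $(M,\gamma)$ has bounded geometry, there is $\kappa=\kappa(n,p,M,\gamma)\ge1$ such that
\begin{equation}\label{uniform}
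\sup_M|\CK\mathcal P\omega|\le\kappa\|\omega\|_{2,p}.
\end{equation}
\end{lem}

\begin{proof}
Let $H$ be the closure of $C_c^\infty(M,TM)$ in the Hilbert space $\{X\in L^2:\CK X\in L^2\}$. On $H$ we have $\lc\|X\|_{L^2}^2\le\|\CK X\|_{L^2}^2$, so $\|\CK X\|_{L^2}$ is an equivalent Hilbert norm. By the Riesz theorem there is a unique $X=\mathcal P\omega\in H$ with
\[
\frac12\int_M\langle\CK X,\CK V\rangle\,dV_\gamma=-\int_M\omega(V)\,dV_\gamma\qquad\text{for all }V\in H.
\]
Thus $\CKL X=\omega$ in distributions, and $V=X$ gives $\|X\|_{L^2}\le2\lc^{-1}\|\omega\|_{L^2}$. The interior estimate \eqref{interior} now gives $X\in W^{2,p}_{\loc}$ and \eqref{local}. In bounded geometry one constant serves for all the pairs of balls $B_r(x)\Subset B_{2r}(x)$, with $r$ small and fixed, and \eqref{uniform} follows.
\end{proof}

For $k\in L^p_{\loc}(M)$ with $k\ge1$, write $L_k\doteq-a_n\Delta_\gamma+k$. On a smooth open set $\Omega\Subset M$, the Sobolev inequality shows that $\int_\Omega(a_n|\nabla v|^2+kv^2)$ is the square of an equivalent norm on $W^{1,2}(\Omega)$. Testing against $v^-\doteq\max(-v,0)$ gives the weak maximum principle for $v\in W^{1,2}(\Omega)$:
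\begin{equation}\label{wmp}
L_kv\ge0\ \text{ and }\ v^-\in W^{1,2}_0(\Omega)\quad\Longrightarrow\quad v\ge0\text{ in }\Omega .
\end{equation}

\begin{lem}\label{scalar}
There is a continuous function $k_0\ge1$ on $M$ such that the following hold for all $k\in L^p_{\loc}(M)$ with $k\ge k_0$.
\begin{enumerate}
\item[(i)] If $u\in W^{2,p}_{\loc}(M)$ is bounded and $L_ku\ge0$, then $u\ge0$.
\item[(ii)] If $w$ is measurable and $|w|\le ck$ for a constant $c$, then $L_ku=w$ has a unique bounded solution $u\doteq G_kw\in W^{2,p}_{\loc}(M)$. It satisfies $|u|\le c$, and its $C^1$ norm on each compact set is bounded in terms of $c$ and $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a smooth proper function $h:M\to[1,\infty)$ and set $k_0\doteq1+a_n|\Delta_\gamma h|$, so that $L_kh\ge0$. Let $\Omega_j\doteq\{h<t_j\}$, where $t_j\to\infty$ are regular values of $h$.

(i) For $\delta>0$, the function $v=u+\delta h$ satisfies $L_kv\ge0$ and is positive outside a compact set. By \eqref{wmp} on a large $\Omega_j$, we get $v\ge0$. Let $\delta\to0$.

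(ii) Uniqueness follows from (i). The Riesz theorem gives $u_j\in W_0^{1,2}(\Omega_j)$ with $L_ku_j=w$. Since $L_k(c\pm u_j)\ge0$, \eqref{wmp} yields $|u_j|\le c$, and hence $|a_n\Delta_\gamma u_j|\le2ck$. By \eqref{interior}, on each compact set the $u_j$ are eventually bounded in $C^1$ in terms of $c$ and $k$. A subsequence converges locally uniformly to a distributional solution $u$ with the same bounds, and $u\in W^{2,p}_{\loc}$ by \eqref{interior}.
\end{proof}

\subsection{Existence between barriers}

Assume \eqref{hyp} and $\lc>0$. If $\varphi$ is continuous and $0<\varphi\le m$, then
\begin{equation}\label{dominated}
|f(\varphi)|\le c(n,m)\big(|d\tau|+|\omega_1|+|\omega_2|\big)\in L^2(M)\cap L^p_{\loc}(M).
\end{equation}
We may therefore set $X_\varphi\doteq\mathcal Pf(\varphi)$ and $F_\varphi\doteq F_{X_\varphi}$.

\begin{definition}\label{barriers}
Functions $\phi_\pm\in W^{2,p}_{\loc}(M)$ with $0<\phi_-\le\phi_+\le m<\infty$ are \emph{global barriers} if
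\[
-a_n\Delta_\gamma\phi_-\le F_\varphi(\phi_-)\qquad\text{and}\qquad-a_n\Delta_\gamma\phi_+\ge F_\varphi(\phi_+)
\]
for every $\varphi$ in the set $\mathcal U\doteq\{\varphi\in C(M):\phi_-\le\varphi\le\phi_+\}$.
\end{definition}

In \cite[Definition 3.1]{ALM} these inequalities are required for every solution $X\in L^2\cap W^{2,p}_{\loc}$ of $\CKL X=f(\varphi)$. Since $X_\varphi$ is one of them, barriers in that sense are barriers in ours.

We use the Schauder--Tychonoff theorem in the following form \cite[Theorems 3.20 and 5.28]{Rudin}.

\begin{theorem}\label{tychonoff}
Let $\mathcal U$ be a non-empty closed convex subset of a Fr\'echet space. A continuous map $\mathcal U\to\mathcal U$ with relatively compact image has a fixed point.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm1}]
Give $C(M)$ the Fr\'echet topology of locally uniform convergence. The set $\mathcal U$ of Definition \ref{barriers} is non-empty, closed and convex.

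\step{1}{The map}
By \eqref{dominated} and \eqref{local}, $|\CK X_\varphi|$ is bounded on each compact set, uniformly in $\varphi\in\mathcal U$. Also $\phi_-$ is bounded away from zero on each compact set. Hence, for a sufficiently large positive continuous function $\beta$, the potential
\[
k\doteq k_0+\beta\big(1+\tau^2+|U|^2+|\epsilon_1|+|\epsilon_2|+|\epsilon_3|\big)\in L^p_{\loc}(M)
\]
satisfies, pointwise on $M$,
\begin{equation}\label{shift}
|F_\varphi(s)|+|\partial_sF_\varphi(s)|\le k\qquad\text{for all }\varphi\in\mathcal U\text{ and }\phi_-\le s\le m .
\end{equation}
In particular $|k\varphi+F_\varphi(\varphi)|\le(m+1)k$, and we can define
\[
T\varphi\doteq G_k\big(k\varphi+F_\varphi(\varphi)\big),\qquad\varphi\in\mathcal U.
\]
By Lemma \ref{scalar}(ii) and the Arzel\`a--Ascoli theorem, $T(\mathcal U)$ is relatively compact in $C(M)$.

\step{2}{Invariance}
By \eqref{shift}, $s\mapsto ks+F_\varphi(s)$ is non-decreasing on $[\phi_-,m]$. Therefore
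\[
L_k\phi_-\le k\phi_-+F_\varphi(\phi_-)\le L_kT\varphi\le k\phi_++F_\varphi(\phi_+)\le L_k\phi_+ ,
\]
and Lemma \ref{scalar}(i) gives $T\varphi\in\mathcal U$.

\step{3}{Continuity}
Let $\varphi_j\to\varphi$ in $\mathcal U$. By \eqref{dominated} and dominated convergence, $f(\varphi_j)\to f(\varphi)$ in $L^2(M)$ and in $L^p_{\loc}$. By \eqref{local}, $\CK X_{\varphi_j}\to\CK X_\varphi$ locally uniformly. So $L_kT\varphi_j=k\varphi_j+F_{\varphi_j}(\varphi_j)$ converges to $L_kT\varphi$ pointwise, and in $L^p_{\loc}$ because it is dominated by $(m+1)k$. Any limit point $u$ of $(T\varphi_j)$ is thus a bounded distributional solution of $L_ku=L_kT\varphi$. It lies in $W^{2,p}_{\loc}$ by \eqref{interior}, so $u=T\varphi$ by uniqueness. As $T(\mathcal U)$ is relatively compact, $T\varphi_j\to T\varphi$.

\medskip
Theorem \ref{tychonoff} gives $\phi\in\mathcal U$ with $T\phi=\phi$. This says that $-a_n\Delta_\gamma\phi=F_\phi(\phi)$, so $(\phi,X_\phi)$ solves \eqref{system}.
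\end{proof}

\section{Global barriers in bounded geometry}\label{building}

In this section we assume the hypotheses common to Theorems \ref{thm2} and \ref{thm3}, with
\[
C_0\doteq\frac{b_n}{2\kappa^2}<1
\]
and $\kappa$ as in \eqref{uniform}. Condition \eqref{linear} implies \eqref{quadratic}. Indeed, with $t=\max(1,\|\tau\|_{L^\infty})$ it gives $D+|U|\le t$, so the left side of \eqref{quadratic} is at most $t$ times the left side of \eqref{linear}. We therefore assume \eqref{quadratic}.

\subsection{The supersolution}

\begin{lem}\label{super}
If $\varphi$ is continuous and $0<\varphi\le1$, then $F_\varphi(1)\le0$.
\end{lem}

\begin{proof}
We have $\|f(\varphi)\|_{2,p}\le D$, so $|\CK X_\varphi|\le\kappa D$ by \eqref{uniform}. Hence
\[
F_\varphi(1)\le|R_\gamma|+\kappa^2(D+|U|)^2+2(\epsilon_1+\epsilon_2+\epsilon_3)-b_n\tau^2\le(2\kappa^2C_0-b_n)\tau^2=0.\qedhere
\]
\end{proof}

\subsection{The subsolution in the presence of matter}

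For every $X$, comparing the terms one by one gives
\begin{equation}\label{lower}
F_X(s)\ge2\epsilon_*-as\qquad\text{for }0<s\le1 .
\end{equation}
Taking $s=1$ and using Lemma \ref{super}, we see that $0\le2\epsilon_*\le a$.

\begin{lem}\label{sub}
If $\epsilon_*\not\equiv0$, there is $\phi_-\in W^{2,p}_{\loc}(M)$ such that
\begin{equation}\label{subineq}
0<\phi_-\le1\qquad\text{and}\qquad-a_n\Delta_\gamma\phi_-\le F_X(\phi_-)\quad\text{for every }X.
\end{equation}
If $\epsilon_*\ge\varepsilon_0>0$, then $\phi_-$ can be taken constant.
\end{lem}

\begin{proof}
Let $k\doteq k_0+a$ and $\phi_-\doteq G_k(2\epsilon_*)$. Since $0\le2\epsilon_*\le k$, Lemma \ref{scalar} gives $0\le\phi_-\le1$. Since $\epsilon_*\not\equiv0$, the strong maximum principle (Theorem \ref{strong}) gives $\phi_->0$. By \eqref{lower},
\[
-a_n\Delta_\gamma\phi_-=2\epsilon_*-k\phi_-\le2\epsilon_*-a\phi_-\le F_X(\phi_-).
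\]
If $\epsilon_*\ge\varepsilon_0$, take instead $\phi_-\doteq2\varepsilon_0/\|a\|_{L^\infty}\le1$, for which $F_X(\phi_-)\ge0$ by \eqref{lower}.
\end{proof}

\subsection{The subsolution in vacuum}

This subsection is needed only for Theorem \ref{thm3}.

\begin{lem}\label{vacuum}
If \eqref{negative} holds, there is $\phi_-\in W^{2,p}_{\loc}(M)$ satisfying \eqref{subineq}.
\end{lem}

\begin{proof}
On a smooth domain $\Omega\Subset M$ containing the support of $\psi$, the operator $-a_n\Delta_\gamma+R_\gamma$ has first Dirichlet eigenvalue $-\mu<0$. Let $e\ge0$ be a first eigenfunction, extended by zero, and scaled so that $e\le1$ and $b_n\tau^2e^{N-2}\le\mu$. Set
\[
k\doteq k_0+|R_\gamma|+Nb_n\tau^2,\qquad\theta(s)\doteq(k-R_\gamma)s-b_n\tau^2s^{N-1}.
\]
On $[0,1]$ the function $\theta$ increases strictly from $0$ to $k-a\le k$. So $\phi_-\doteq G_k\theta(e)$ satisfies $0<\phi_-\le1$, by Lemma \ref{scalar} and Theorem \ref{strong}. In $\Omega$,
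\[
L_ke=(k-R_\gamma-\mu)e\le\theta(e)=L_k\phi_- .
\]
By \eqref{wmp}, $e\le\phi_-$ in $\Omega$, and hence on $M$. Consequently $L_k\phi_-=\theta(e)\le\theta(\phi_-)\le k\phi_-+F_X(\phi_-)$.
\end{proof}

\subsection{Existence results}

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm3}]
Take $\phi_+=1$, and take $\phi_-$ from Lemma \ref{sub} or Lemma \ref{vacuum} respectively. By Lemma \ref{super} and \eqref{subineq} these are global barriers, so Theorem \ref{thm1} gives a solution with $\phi_-\le\phi\le1$. If $\epsilon_*\ge\varepsilon_0$, choose $\phi_-$ constant. Then $g\ge\phi_-^{4/(n-2)}\gamma$, and $g$ is complete because $\gamma$ is.
\end{proof}

\section{The constant in the mean curvature condition}\label{sharp}

The following obstruction is local, so it does not depend on how solutions behave at infinity.

\begin{proposition}\label{obstruction}
Let $n=3$, and let $\omega$ be a smooth compactly supported $1$-form with $|\omega|=1$ on some ball $B$. There is $c_*=c_*(\gamma,\omega,B)>0$ with the following property. If \eqref{system} has a solution for the data
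\[
\tau\equiv t\ge1,\qquad U=0,\qquad\omega_1=-\omega_2=\mu\,\omega,\qquad\epsilon_1,\epsilon_2,\epsilon_3\ge0,
\]
where $\mu>0$ is a constant, then $\mu\le c_*t$.
\end{proposition}

\begin{proof}
Fix $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi\not\equiv0$. Below, integrals are over $B$, and $c$ depends only on $\gamma$, $\omega$, $B$ and $\chi$. Put
\[
w\doteq\chi^2\phi,\qquad I\doteq\int\chi^{16}(1+\phi^8)=\int(\chi^{16}+w^8)\in(0,\infty).
\]
For $1\le j\le8$ we have $\int w^j\le\int(1+w^8)\le cI$. The system gives
\[
|\CK X|^2\phi^{-7}\le-8\Delta_\gamma\phi+R_\gamma\phi+\tfrac23t^2\phi^5,\qquad\CKL X=\mu(1+\phi^8)\,\omega .
\]
Multiply the inequality by $\chi^{16}$ and integrate by parts twice. As $|\Delta_\gamma\chi^{16}|\le c\chi^{14}$, we obtain
\[
\int\chi^{16}|\CK X|^2\phi^{-7}\le c\int(w+t^2w^5)\le ct^2I .
\]
Now pair the momentum equation with $\chi^{16}\omega$ and integrate by parts:
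\[
\mu I\le c\int\chi^{15}|\CK X|\le c\Big(\int\chi^{16}|\CK X|^2\phi^{-7}\Big)^{1/2}\Big(\int w^7\Big)^{1/2}\le ctI.\qedhere
\]
\end{proof}

\begin{example}
Let $(M,\gamma)$ be hyperbolic $3$-space. It has bounded geometry and $R_\gamma=-6$. Moreover $\lc\ge4$, because for compactly supported $V$
\[
\frac12\int_M|\CK V|^2=\int_M\Big(|\nabla V|^2+\frac13(\operatorname{div}_\gamma V)^2-\mathrm{Ric}_\gamma(V,V)\Big)\ge2\int_M|V|^2 .
\]
Take the data of Proposition \ref{obstruction} with $t\ge4$, $\mu=2c_*t$, $\epsilon_2=1$ and $\epsilon_1=\epsilon_3=0$. Then \eqref{system} has no solution. Yet \eqref{hyp} holds, $\epsilon_*=1$, $a=\frac23t^2-6$ is a positive constant, and
\[
|R_\gamma|+D+|U|+\epsilon_1+\epsilon_2+\epsilon_3=7+4c_*\|\omega\|_{2,p}\,t\le\frac{c_1}{t}\,\tau^2
\]
with $c_1$ independent of $t$. Thus, for any $C>0$ chosen independently of $\tau$, these data satisfy all the hypotheses of \cite[Theorem 2]{ALM} once $t$ is large. A valid constant must be smaller than $c_1/\|\tau\|_{L^\infty}$, which is the order obtained in \eqref{linear}.

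The same computation works on a closed hyperbolic $3$-manifold. That manifold has no conformal Killing fields and satisfies \eqref{negative}, so the correction is also needed in \cite[Theorem 3]{ALM}.
\end{example}

\appendix

\section{Local elliptic theory and bounded geometry}\label{app}

We use the interior $L^q$ theory of elliptic systems; see \cite[Chapter 6]{Morrey} and \cite[Appendix 1]{Shubin}.

\begin{theorem}\label{regularity}
Let $P$ be a second order elliptic system with smooth coefficients, let $1<q<\infty$, and let $\Omega\Subset\Omega'\Subset M$ be open. If $u\in L^q(\Omega')$ and $Pu\in L^q(\Omega')$ in distributions, then $u\in W^{2,q}(\Omega)$ and
\[
\|u\|_{W^{2,q}(\Omega)}\le c\big(\|Pu\|_{L^q(\Omega')}+\|u\|_{L^q(\Omega')}\big).
\]
For concentric coordinate balls, $c$ depends only on the dimensions, $q$, the radii, the ellipticity constant, and bounds for the coefficients and their derivatives.
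\end{theorem}

This applies to $P=\Delta_\gamma$ and to $P=\CKL$. The principal symbol of the latter is, up to sign, $V\mapsto|\xi|^2V+(1-\frac2n)\langle\xi,V\rangle\xi$, with eigenvalues between $|\xi|^2$ and $2|\xi|^2$. Choose exponents $2=q_0<\dots<q_l=p$ with $q_i^{-1}-q_{i+1}^{-1}\le n^{-1}$, so that locally $W^{2,q_i}\subset L^{q_{i+1}}$ and $W^{2,p}\subset C^1$. Applying Theorem \ref{regularity} with these exponents on nested domains shows that $u\in L^2(\Omega')$ and $Pu\in L^p(\Omega')$ imply $u\in W^{2,p}(\Omega)$, with
\begin{equation}\label{interior}
\|u\|_{C^1(\overline\Omega)}+\|u\|_{W^{2,p}(\Omega)}\le c\big(\|Pu\|_{L^p(\Omega')}+\|u\|_{L^2(\Omega')}\big).
\end{equation}

The manifold $(M,\gamma)$ has \emph{bounded geometry} if its injectivity radius is positive and each $\nabla^j\mathrm{Riem}_\gamma$, $j\ge0$, is bounded. It is then complete. Moreover, for some $r>0$, the functions $\gamma_{ij}$, $\gamma^{ij}$ and their derivatives in normal coordinates on $B_{2r}(x)$ are bounded independently of $x$ \cite[Appendix 1]{Shubin}. Hence \eqref{interior} holds for all the pairs $B_r(x)\Subset B_{2r}(x)$ with one constant.

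Finally, we use the strong maximum principle \cite[Theorem 9.6]{GT}.

\begin{theorem}\label{strong}
Let $k\ge0$ be locally bounded on the connected manifold $M$. If $u\in W^{2,p}_{\loc}(M)$ satisfies $u\ge0$ and $-a_n\Delta_\gamma u+ku\ge0$, then either $u\equiv0$ or $u>0$ everywhere.
\end{theorem}

\end{document}
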